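\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tQ}{\tilde{\mathcal{Q}}}
\newcommand{\rQ}{{}^r\!\mathcal{Q}}
\newcommand{\rtQ}{{}^r\!\tilde{\mathcal{Q}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Perm}{\mathcal{P}}
\newcommand{\Lax}{\mathscr{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\gam}{\gamma^{(1)}}
\newcommand{\End}{\mathrm{End}}

\title{\bfseries A short proof of first-order associativity\\ for long-range integrable deformations}
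\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The local, boost and bilocal long-range deformations of an integrable spin chain were recently described by Schouten and de Leeuw as twists of a doubled FRT-bialgebra. Their main result is that, to first order, the Drinfeld associators of these twists are trivial on a large subalgebra. In this paper, we give a short proof of this result for the same twists, the same subalgebras and every regular unitary $R$-matrix. We show that each twist is a sum of products of two differences, one taken across each of its arguments. The vanishing of the associator is then the distributive law. To reach this form we need only a finite-range property, which follows by counting powers of a spectral parameter, and in the bilocal case two telescoping sums. We also recover the deformed Lax operators, their RLL relation and the Yang-Baxter equation.
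\end{abstract}

\tableofcontents

\section{Introduction}
The commuting charges of a nearest-neighbour integrable spin chain are built from a solution of the Yang-Baxter equation, and the algebra behind this construction is the \textit{FRT-bialgebra} \cite{FRT}. Such chains have perturbative deformations whose interaction range grows with the order in the coupling. A well-known example is the dilatation operator of planar $\mathcal{N}=4$ SYM \cite{BKS}. Bargheer, Beisert and Loebbert generated a large family of these \textit{long-range deformations} from local, boost and bilocal operators \cite{BBL1,BBL2}. Lax operators for models of longer range, which act on an enlarged auxiliary space, were later studied in \cite{GP,Gombor,dLR}.

Schouten and de Leeuw \cite{SdL} found the quantum groups behind these deformations at first order. For each of the three families they gave an explicit twist of a double-crossed product of FRT-bialgebras. The twisted product is in general not associative. Their main result \cite[Propositions 3.3--3.5]{SdL} says that it is associative to first order on a subalgebra large enough to give the RLL relation and the Yang-Baxter equation. Their proof, the only one we know of, starts from a closed nested-commutator formula for the coproducts of certain derivatives of the $R$-matrix. From it they deduce a finite-range property, generalised Sutherland equations, and a list of product rules for each twist. The associators are then computed one family at a time. The bilocal twist is split into three pieces, whose associators are shown to cancel by a further long calculation.

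In this paper, we prove the three statements together, as Theorem~\ref{thm:main}. We bring all three twists into one form in which the associator visibly vanishes. The coproduct formula, the product rules and the cancellation between pieces are not needed. The algebra, the charge densities, the twists and the theorem itself are due to \cite{SdL}, but we assume none of the results of that paper. Our contribution is the product form of the twists in Proposition~\ref{prop:product}, together with a direct proof of the finite-range property.

Several ideas that we use are older. The last step is the standard fact that a cup product of two $1$-cocycles is a $2$-cocycle (see e.g.\ \cite{Gerstenhaber}), which also underlies the abelian twists of \cite{Reshetikhin}. A product structure is natural in view of the relation between bilocal and current-current deformations \cite{PJT,MSY}. Proving locality by expanding the $R$-matrix around the permutation operator is a classical technique \cite{Luscher}; it is applied to the adjoint action of a monodromy matrix in \cite{BJMST}. Generating functions for charge densities, whose commutators with the transfer matrix telescope, appear in \cite{Pozsgay}.

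\subsection*{General overview}
The algebra is spanned by the coefficients of products of $\T$-matrices, which we label by words. For a twist with first-order term $\gam$, the first-order associator of three words is
\begin{equation}\label{eq:associator}
    \phi^{(1)}(x,y,z)=\gam(y,z)+\gam(x,yz)-\gam(xy,z)-\gam(x,y).
\end{equation}
We compute all four terms inside a single word containing $xyz$. Two adjacent subwords are delimited by three cuts $0,1,2$, and we will show that the twist of these subwords is a sum of terms
\begin{equation}\label{eq:bracket}
    \langle f,g\rangle:=(f^1-f^0)(g^1-g^2).
\end{equation}
Here $i\mapsto f^i$ and $i\mapsto g^i$ are matrix-valued functions of a cut, which depend only on the surrounding word. Let $f_x$ be the increase of $f$ across $x$, and $g_x$ the decrease of $g$ across $x$. Each term \eqref{eq:bracket} then contributes
\begin{equation}\label{eq:distributive}
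    f_yg_z+f_x(g_y+g_z)-(f_x+f_y)g_z-f_xg_y=0
\end{equation}
to \eqref{eq:associator}. It remains to find the functions. They are built from step functions, local densities, and the charges of the two half-chains that meet at a given site.

\subsection*{Outline}
\begin{itemize}
    \item \textbf{In Section~\ref{sec:review}}, we recall the doubled FRT-bialgebra and the algebraic charge densities, and state the finite-range property.
    \item \textbf{In Section~\ref{sec:twists}}, we state the theorem, give the product form of the twists, and describe the consequences for the Lax operators and $R$-matrices.
    \item \textbf{In Section~\ref{sec:discussion}}, we comment on the scope of the argument.
    \item \textbf{In Appendix~\ref{app:proofs}}, we collect the proofs. The theorem needs only Appendices~\ref{app:range} and~\ref{app:twists}.
\end{itemize}

\noindent\textbf{Conventions.} The space $V$ is a finite-dimensional complex vector space, and $\Perm$ is the permutation operator on $V\otimes V$. Subscripts name the tensor factors on which an operator acts, and the operator is extended by the identity to all other factors. Dependence on spectral parameters is understood in the sense of formal power series. All identities involving the deformation parameter $\lambda$ are modulo $\lambda^2$.

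\section{Review of the doubled FRT-bialgebra}\label{sec:review}
We first set up the algebra in Section~\ref{sec:algebra}. In Section~\ref{sec:reordering} we introduce a notation that absorbs conjugations by $R$-matrices, and in Section~\ref{sec:densities} we turn to the charge densities.

\subsection{The double-crossed product}\label{sec:algebra}
Let $\R\in\End(V\otimes V)[\![u_1,u_2]\!]$ and write $\R_{ij}:=\R_{ij}(u_i,u_j)$. We assume the Yang-Baxter equation, unitarity and regularity:
\begin{equation}\label{eq:YBE}
    \R_{12}\R_{13}\R_{23}=\R_{23}\R_{13}\R_{12},\qquad \R_{12}\R_{21}=1,\qquad \R(u,u)=\Perm .
\end{equation}
A \textit{letter} is the label of a copy of $V$. It is either a \textit{site}, with spectral parameter $0$, or an \textit{auxiliary letter}, with its own formal spectral parameter. A \textit{word} $x$ is a finite sequence of distinct letters, and $|x|$ is its length. For disjoint words we define $\R_{x,y}$ by
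\begin{equation}\label{eq:fusion}
    \R_{xy,z}=\R_{x,z}\R_{y,z},\qquad \R_{x,yz}=\R_{x,z}\R_{x,y},
\end{equation}
with $\R_{x,y}=1$ if either word is empty. Unitarity gives $\R_{x,y}^{-1}=\R_{y,x}$.

The FRT-bialgebra $\A(\R)$ is generated by the coefficients of a matrix power series $\T(u)$, subject to $\R_{12}\T_1(u_1)\T_2(u_2)=\T_2(u_2)\T_1(u_1)\R_{12}$. Let $\A_0$ be the free algebra on the entries of $\T(0)$. Following \cite{SdL}, we work in the double-crossed product $\D:=\A(\R)\bowtie_{\mathbf r}\A_0$; see \cite{Majid} for the general construction. It contains the two factors as subalgebras, and multiplying them in either order identifies their tensor product with $\D$ as a vector space. Put $\T_i:=\T_i(u_i)\otimes1$ for an auxiliary letter and $\T_i:=1\otimes\T_i(0)$ for a site. The defining relations of $\D$ are
\begin{equation}\label{eq:RTT}
    \R_{ij}\T_i\T_j=\T_j\T_i\R_{ij}
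\end{equation}
for letters of either kind; for two sites this holds identically. If $\T_x$ is the ordered product along a word $x$, then the coefficients of the matrices $\T_x$ span $\D$. The coproduct, counit and universal $r$-form are $\Delta(\T_x)=\T_x\otimes\T_x$, $\varepsilon(\T_x)=1$ and $\mathbf r(\T_x,\T_y)=\R_{x,y}$.

\subsection{Reordering of words}\label{sec:reordering}
Let $v$ be a reordering of a word $w$. Pass from $w$ to $v$ by exchanges $ij\to ji$ of adjacent letters, and let $\rho_{v\leftarrow w}$ be the product of the corresponding matrices $\R_{ij}$, with later exchanges on the left. The first two equations in \eqref{eq:YBE}, together with the commutativity of disjoint exchanges, are the Coxeter relations of the symmetric group. Hence $\rho_{v\leftarrow w}$ does not depend on the chosen exchanges, whatever the spectral parameters are. We have
\begin{equation}\label{eq:rho}
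    \rho_{v\leftarrow w}\T_w=\T_v\,\rho_{v\leftarrow w},\qquad \rho_{yx\leftarrow xy}=\R_{x,y}.
\end{equation}
Reordering $x$ before or after moving it past $y$ gives the same operator, so that
\begin{equation}\label{eq:natural}
    \rho_{x'\leftarrow x}\R_{x,y}=\R_{x',y}\,\rho_{x'\leftarrow x},\qquad
    \rho_{x'\leftarrow x}\R_{y,x}=\R_{y,x'}\,\rho_{x'\leftarrow x}.
\end{equation}
Once a reference word $w$ is fixed, we write
\begin{equation}
    [X]_v:=\rho_{v\leftarrow w}^{-1}\,X\,\rho_{v\leftarrow w}
\end{equation}
for the operator $X$ applied while the letters stand in the order $v$. Since operators on disjoint sets of letters commute, we have the following rule:
\begin{itemize}
    \item[\textbf{(R1)}] If $X$ acts only on the letters of $x$, then $[X]_{vxv'}$ does not change when $v$ and $v'$ are each reordered.
\end{itemize}

\subsection{Algebraic charge densities}\label{sec:densities}
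We need the following cases of \cite[Definitions 2.5 and 2.10]{SdL}.\footnote{In \cite[Definition 2.10]{SdL}, the tilde is missing from the second term of $\rtQ$. We use the expression that appears in Lemma~2.9 of that paper.}

\begin{definition}
    Let $k\geq2$, let $n$ be a site and let $x,b$ be words. Write $\R_{n,x}(\zeta)$ and $\R_{x,n}(\zeta)$ for the matrices in which $n$ is given the spectral parameter $\zeta$. The \textit{algebraic charge densities} and their \textit{reduced} versions are
    \begin{align*}
        \Q^{(k)}_{n,x}&:=\partial_\zeta^{k-2}\big(\R_{n,x}(\zeta)^{-1}\partial_\zeta\R_{n,x}(\zeta)\big)\big|_{\zeta=0},
        &\rQ^{(k)}_{n,b,x}&:=\Q^{(k)}_{n,bx}-\R_{n,b}^{-1}\Q^{(k)}_{n,x}\R_{n,b},\\
        \tQ^{(k)}_{x,n}&:=-\partial_\zeta^{k-2}\big(\R_{x,n}(\zeta)^{-1}\partial_\zeta\R_{x,n}(\zeta)\big)\big|_{\zeta=0},
        &\rtQ^{(k)}_{x,b,n}&:=\tQ^{(k)}_{xb,n}-\R_{b,n}^{-1}\tQ^{(k)}_{x,n}\R_{b,n}.
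    \end{align*}
\end{definition}
\noindent As in \cite{SdL}, the \textit{charge densities} on the sites $1,\dots,k$ are defined by
\begin{equation}\label{eq:densities}
    \begin{aligned}
        \qq^{(k)}_{1\dots k}&:=\Q^{(k)}_{1,(2\dots k)}-\Q^{(k)}_{2,(3\dots k)}=\rQ^{(k)}_{1,2,(3\dots k)},\\
        \tilde\qq^{(k)}_{1\dots k}&:=\tQ^{(k)}_{(1\dots k-1),k}-\tQ^{(k)}_{(1\dots k-2),k-1}=\rtQ^{(k)}_{(1\dots k-2),k-1,k},
    \end{aligned}
\end{equation}
where the second equalities hold because the $R$-matrix of two sites is $\Perm$.

The operator $\rho_{x'\leftarrow x}$ does not depend on $\zeta$. By \eqref{eq:natural}, it therefore conjugates $\Q^{(k)}_{n,x}$ into $\Q^{(k)}_{n,x'}$, and $\tQ^{(k)}_{x,n}$ into $\tQ^{(k)}_{x',n}$. Together with (R1), this gives a second rule:
\begin{itemize}
    \item[\textbf{(R2)}] The operators $[\Q^{(k)}_{n,v'}]_{vnv'}$ and $[\tQ^{(k)}_{v,n}]_{vnv'}$ do not change when $v$ and $v'$ are each reordered.
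\end{itemize}
The only other fact that we need is the finite-range property, cf.\ \cite[Lemma 2.9]{SdL}. We prove it by power counting in Appendix~\ref{app:range}.

\begin{lemma}\label{lem:range}
    Let $s$ be a word consisting of at least $k-2$ sites, and let $b,v$ be any words. Then
    \begin{equation*}
        \rQ^{(k)}_{n,b,sv}=\rQ^{(k)}_{n,b,s}\qquad\text{and}\qquad \rtQ^{(k)}_{vs,b,n}=\rtQ^{(k)}_{s,b,n}.
    \end{equation*}
\end{lemma}

\section{Long-range twists of the FRT-bialgebra}\label{sec:twists}
In Section~\ref{sec:statement}, we recall the three twists and state the theorem. Section~\ref{sec:product} contains the product form from which it follows, and Section~\ref{sec:Lax} gives the application to spin chains.

\subsection{The local, boost and bilocal twists}\label{sec:statement}
Let $\gamma=\varepsilon\otimes\varepsilon+\lambda\gam$ be a bilinear form on $\D$, and abbreviate $\gamma(x,y):=\gamma(\T_x,\T_y)$. The twisted product, the twisted $R$-matrix and the Drinfeld associator \cite{Drinfeld,Majid} are
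\begin{equation}\label{eq:twisting}
    \begin{gathered}
        \T_x\cdot_\gamma\T_y=\gamma(x,y)\T_{xy}\gamma(x,y)^{-1},\qquad
        \R^\lambda_{x,y}=\gamma(y,x)\R_{x,y}\gamma(x,y)^{-1},\\
        \phi(x,y,z)=\gamma(y,z)\gamma(x,yz)\gamma(xy,z)^{-1}\gamma(x,y)^{-1}.
    \end{gathered}
\end{equation}
The two bracketings of a twisted triple product differ by conjugation with $\phi=1+\lambda\phi^{(1)}$, and $\phi^{(1)}$ is given by \eqref{eq:associator}.

The three families of deformations are listed below, each with a threshold $\mu$.
\begin{center}
    \begin{tabular}{lll}
        \textbf{Local:} & $\mm\in\End(V^{\otimes\ell})$ with $\ell\geq2$, & $\mu:=\ell-1$,\\
        \textbf{Boost:} & $\mathcal B[\mathbb Q_\ell]$ with $\ell\geq3$, & $\mu:=\ell-2$,\\
        \textbf{Bilocal:} & $[\mathbb Q_k|\mathbb Q_\ell]$ with $2\leq k<\ell$, & $\mu:=\ell-1$.
    \end{tabular}
\end{center}
For sites labelled by consecutive integers, we put
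\begin{equation}
    d:=\ell-1,\qquad \mm_n:=\mm_{n\dots n+d},\qquad q_n:=\qq^{(\ell)}_{n\dots n+d},\qquad p_n:=\tilde\qq^{(k)}_{n+\ell-k\,\dots\, n+d}.
\end{equation}
It suffices to specify a twist on words $x=as'$ and $y=s''b$, where $a,b$ consist of auxiliary letters and $s',s''$ consist of sites. Label the sites of $s:=s's''$ by consecutive integers, such that those in $x$ are at most $N$ and those in $y$ are greater than $N$. For an operator $X$ on these sites, let
\begin{equation}\label{eq:X012}
    X^0:=\R_{a,s}^{-1}X\R_{a,s},\qquad X^1:=X,\qquad X^2:=\R_{b,s}X\R_{b,s}^{-1}.
\end{equation}
For a site $n$, write $s=s_<\,n\,s_>$ and let
\begin{equation}\label{eq:J}
    J_n:=\R_{b,s_>}\,\rQ^{(\ell)}_{n,b,s_>}\,\R_{b,s_>}^{-1},\qquad
    \tilde J_n:=\R_{a,s_<}^{-1}\,\rtQ^{(k)}_{s_<,a,n}\,\R_{a,s_<}.
\end{equation}

\begin{definition}\label{def:twists}
    The \textit{local}, \textit{boost} and \textit{bilocal twists} have the first-order terms
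    \begin{gather*}
        \gam_\mm(x,y):=\sum_{n\in x}(\mm_n^1-\mm_n^2),\qquad\qquad
        \gam_\ell(x,y):=\sum_{n\in x}J_n,\\
        \gam_{k|\ell}(x,y):=U+\sum_{n\in x}p_n^0J_n+\sum_{n+d\in y}\tilde J_{n+d}\,q_n^2,
    \end{gather*}
    where the sums run over sites, and
    \begin{equation*}
        U:=\tilde J_{N+d}J_{N-d+1}+\sum_{N-d<m<n\leq N}(p_n^0-p_n^1)(q_m^1-q_m^2).
    \end{equation*}
    A term that refers to a site outside $s$ is omitted.
\end{definition}
\noindent These are the twists of \cite[Sections 3.3.1--3.3.3]{SdL}. The four terms of the bilocal twist appear there in the same order, with $p^0-p^1$ written as $\R_{a,s}^{-1}[p,\R_{a,s}]$ and $q^1-q^2$ as $[q,\R_{b,s}]\R_{b,s}^{-1}$. The local and boost twists are given there on the word $bs''$, and are recovered from $\gam(x,bs'')=\R_{b,s''}^{-1}\gam(x,s''b)\R_{b,s''}$.

The formulas do define bilinear forms on $\D$. Since $\A_0$ is free, they only have to respect reorderings of $a$ and of $b$. By \eqref{eq:natural} and the observation before (R2), such a reordering conjugates every operator in \eqref{eq:X012} and \eqref{eq:J} by the required $\rho$. Note also that
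\begin{equation}\label{eq:empty}
    a=\emptyset\ \Rightarrow\ X^0=X^1,\ \tilde J_n=0,\qquad\qquad
    b=\emptyset\ \Rightarrow\ X^1=X^2,\ J_n=0.
\end{equation}
In particular, $\gam(x,y)=0$ if $x$ or $y$ is empty, or if both consist of sites.

We call a word \textit{admissible} if it contains no auxiliary letter or contains at least $\mu$ sites. A concatenation of admissible words is admissible. The coefficients of $\T_x$ for admissible $x$ span the sub-bialgebra
\begin{equation}
    \D_\mu:=\A_0\oplus\big(\A^{(\geq1)}(\R)\bowtie_{\mathbf r}\A_0^{(\geq\mu)}\big),
\end{equation}
where the superscripts count the factors of $\T$. We can now state the main result, which is \cite[Propositions 3.3--3.5]{SdL}.

\begin{theorem}\label{thm:main}
    For each of the local, boost and bilocal twists, the first-order Drinfeld associator $\phi^{(1)}$ vanishes on $\D_\mu\times\D_\mu\times\D_\mu$.
\end{theorem}

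\subsection{Product form of the twists}\label{sec:product}
Fix a reference word $w$ whose sites are labelled $1,\dots,L$ from left to right, with $L\geq d$. A \textit{cut} is a position between two letters of $w$, or at one of its ends. For a cut $i$, let $w^i$ be obtained from $w$ by moving the auxiliary letters on the left of the cut to the far left, and the other auxiliary letters to the far right, without changing their order.

\begin{definition}\label{def:cuts}
    For an operator $X$ on the sites, let $X^i:=[X]_{w^i}$. For a site $n$, let $\theta_n^i:=1$ if $n$ lies to the left of the cut $i$, and $\theta_n^i:=0$ otherwise. Writing $w^i=vnv'$, we define the \textit{half-chain charges}
    \begin{equation*}
        H_n^i:=[\Q^{(\ell)}_{n,v'}]_{w^i},\qquad \tilde H_n^i:=[\tQ^{(k)}_{v,n}]_{w^i}.
    \end{equation*}
\end{definition}
\noindent Moving the site of a half-chain charge produces a charge density, while moving the cut produces one of the operators \eqref{eq:J}. More precisely, we show the following in Appendix~\ref{app:twists}.

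\begin{lemma}\label{lem:differences}
    \textup{(i)} For every cut $i$ and $1\leq n\leq L-d$,
    \begin{equation*}
        q_n^i=H_n^i-H_{n+1}^i,\qquad p_n^i=\tilde H_{n+d}^i-\tilde H_{n+d-1}^i.
    \end{equation*}
    \textup{(ii)} Let $w=vxyv'$ with $x=as'$ and $y=s''b$, and let $0,1,2$ be the cuts before $x$, between $x$ and $y$, and after $y$. Then Definition~\ref{def:cuts} agrees with \eqref{eq:X012}, and
    \begin{align*}
        J_n&=H_n^1-H_n^2&&\text{if $b$ is empty or $|s_>|\geq\ell-2$},\\
        \tilde J_n&=\tilde H_n^1-\tilde H_n^0&&\text{if $a$ is empty or $|s_<|\geq k-2$}.
    \end{align*}
\end{lemma}
\noindent The generalised Sutherland equation of \cite{SdL}, which in this notation reads $q_n^1-q_n^2=J_n-J_{n+1}$, thus says that the two kinds of differences commute.

We regard $X$, $\theta_n$, $H_n$ and $\tilde H_n$ as functions of the cut, multiply them pointwise, and use the bracket \eqref{eq:bracket}. The twists then take the following form.

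\begin{proposition}\label{prop:product}
    Let $w=vxyv'$ with $x$ and $y$ admissible, and let $0,1,2$ be the cuts that delimit $x$ and $y$. Then
    \begin{gather*}
        \gam_\mm(x,y)=\sum_{n=1}^{L-d}\langle\theta_n,\mm_n\rangle,\qquad\qquad
        \gam_\ell(x,y)=\sum_{n=1}^{L}\langle\theta_n,H_n\rangle,\\
        \gam_{k|\ell}(x,y)=\langle\tilde H_d,H_1\rangle+\sum_{n=1}^{L-d}\Big(\langle\theta_np_n,H_n\rangle-\langle\tilde H_{n+d},\theta_{n+d}\,q_n\rangle\Big).
    \end{gather*}
\end{proposition}
\noindent The functions and the ranges of summation depend only on $w$, and not on the three cuts. Theorem~\ref{thm:main} therefore follows from \eqref{eq:distributive}; see Appendix~\ref{app:twists}.

\subsection{Lax operators and $R$-matrices}\label{sec:Lax}
For completeness, we recover the consequences that are drawn from the theorem in \cite{SdL}. The proofs are in Appendix~\ref{app:Lax}.

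\begin{corollary}\label{cor:YBE}
    For admissible words $x,y,z$, we have
    \begin{equation*}
        \R^\lambda_{x,y}\R^\lambda_{x,z}\R^\lambda_{y,z}=\R^\lambda_{y,z}\R^\lambda_{x,z}\R^\lambda_{x,y}.
    \end{equation*}
    If $y$ and $z$ consist of sites, then also $\R^\lambda_{x,yz}=\R^\lambda_{x,z}\R^\lambda_{x,y}$.
\end{corollary}
\noindent Let $a$ be an auxiliary letter, $c=c_1\dots c_\mu$ a word of sites, and $n$ a further site. The deformed Lax operator, with enlarged auxiliary space $ac$, is
\begin{equation}
    \Lax^\lambda_{ac,n}:=\R^\lambda_{ac,n}=\R_{ac,n}+\lambda\big(\gam(n,ac)\R_{ac,n}-\R_{ac,n}\gam(ac,n)\big).
\end{equation}
For three words of the form $ac$, the corollary is the Yang-Baxter equation. For two such words and a site, it is the RLL relation. Its second statement says that the monodromy matrix is a product of Lax operators. Taking $z$ to be the whole chain and tracing over $x$ and $y$ shows that the deformed transfer matrices commute modulo $\lambda^2$.

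Definition~\ref{def:twists} gives $\gam_\mm(ac,n)=\gam_\ell(ac,n)=0$ and
\begin{equation}
    \begin{aligned}
        \gam_\mm(n,ac)&=\R_{a,c}^{-1}\mm_{nc}\R_{a,c}-\R_{n,a}^{-1}\mm_{nc}\R_{n,a},
        &\gam_\ell(n,ac)&=\rQ^{(\ell)}_{n,a,c},\\
        \gam_{k|\ell}(n,ac)&=\R_{a,c}^{-1}\tilde\qq^{(k)}_{c_{\ell-k}\dots c_{\ell-1}}\R_{a,c}\,\rQ^{(\ell)}_{n,a,c},
        &\gam_{k|\ell}(ac,n)&=\R_{a,c}^{-1}\,\rtQ^{(k)}_{c,a,n}\R_{a,c}\,\qq^{(\ell)}_{cn},
    \end{aligned}
\end{equation}
which reproduces the Lax operators of \cite[Section 3.2]{SdL}. It also gives $\gam(a,c)=0$ and $\R_{ac,n}\gam(ac,n)=\gam(na,c)\R_{ac,n}$. Indeed, both sides of the latter vanish for the local and boost twists, while $\gam_{k|\ell}(ac,n)$ and $\gam_{k|\ell}(an,c)$ are the single term $\tilde J_\ell\,q_1$, written on $cn$ and on $nc$ respectively. Hence
\begin{equation}
    \Lax^\lambda_{ac,n}=\big(1+\lambda\phi^{(1)}(n,a,c)+\lambda\gam(n,a)\big)\R_{ac,n}.
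\end{equation}
Up to a term on two letters, the long-range correction is therefore an associator whose middle argument is not admissible.

Lastly, the twists induce the deformations of \cite{BBL1,BBL2}. This is shown in \cite{SdL} by a formal calculation on the doubly-infinite chain, and we give its exact counterpart on a finite chain. Let $\Lambda\geq1$ and $L=\mu+\Lambda$. Take $w=xy$ with auxiliary space $x=a(1\dots\mu)$ and chain $y=(\mu+1\dots L)$. Denote the cuts before and after $a$ by $+$ and $-$, so that $w^+=(1\dots L)a$ and $w^-=w$.

\begin{proposition}\label{prop:monodromy}
    With $\mathcal M:=\R_{a,(1\dots L)}$, the deformed monodromy matrix is
    \begin{equation*}
        \R^\lambda_{x,y}=\R_{x,y}\big(1+\lambda\mathcal M^{-1}[\mathcal X,\mathcal M]+\lambda E\big),
    \end{equation*}
    where, for the local, boost and bilocal twist respectively,
    \begin{align*}
        \mathcal X&=\textstyle\sum_{n=1}^{\Lambda}\mm_n, & E&=0,\\
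        \mathcal X&=\textstyle\sum_{n=1}^{\Lambda-1}n\,q_n, & E&=\Lambda(H_\Lambda^+-H_\Lambda^-),\\
        \mathcal X&=\textstyle\sum_{1\leq n\leq m\leq\Lambda}p_nq_m, &
        E&=\textstyle\sum_{n=1}^\Lambda\big(p_n^+(H_{\Lambda+1}^+-H_{\Lambda+1}^-)+(\tilde H_d^+-\tilde H_d^-)q_n^-\big).
    \end{align*}
\end{proposition}
\noindent Here $\mathcal X$ is the truncated local, boost or bilocal operator. The term $E$ collects the ends of telescoping sums, which are discarded on the doubly-infinite chain.

\section{Discussion and outlook}\label{sec:discussion}
We have shown that the local, boost and bilocal twists are associative on $\D_\mu$ for one reason: inside any word, each is a sum of products of differences. The argument also explains the threshold $\mu$. A twist sees only the letters of its two arguments, whereas the product form refers to the whole word. The two agree once the auxiliary letters come with enough sites for the densities to fit and for Lemma~\ref{lem:range} to apply.

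Two questions raised in \cite{SdL} are not addressed here.
\begin{itemize}
    \item \textbf{Higher orders.} Like the original result, Theorem~\ref{thm:main} concerns the first order in $\lambda$. An abelian twist is the exponential of its first-order term, but the differences in Proposition~\ref{prop:product} need not commute. An extension to all orders would need a further idea.
    \item \textbf{The charge densities.} It is conjectured in \cite[Conjecture 2.7]{SdL} that the densities \eqref{eq:densities} sum to the logarithmic derivatives of the transfer matrix. As in that paper, we use \eqref{eq:densities} as a definition, and none of our results depends on the conjecture.
\end{itemize}

\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof for the algebraic charge densities}\label{app:range}
\begin{proof}[\textbf{Proof of Lemma~\ref{lem:range}}]
    Put $G_x:=\R_{n,x}(\zeta)^{-1}\partial_\zeta\R_{n,x}(\zeta)$ and $C_x(\zeta)X:=\R_{n,x}(\zeta)^{-1}X\R_{n,x}(\zeta)$. By \eqref{eq:fusion}, we have $C_{xy}=C_xC_y$ and $G_{xy}=G_x+C_xG_y$. Thus $\rQ^{(k)}_{n,b,x}$ is the $(k-2)$-th derivative at $\zeta=0$ of $G_b+(C_b(\zeta)-C_b(0))G_x$, and
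    \begin{equation}\label{eq:rangedifference}
        \rQ^{(k)}_{n,b,sv}-\rQ^{(k)}_{n,b,s}=\partial_\zeta^{k-2}\Big(\big(C_b(\zeta)-C_b(0)\big)C_s(\zeta)G_v\Big)\Big|_{\zeta=0}.
    \end{equation}
    We claim that $C_s(\zeta)G_v=Y+\zeta^{|s|}Z$, for power series $Y$ acting only on $sv$ and $Z$ acting only on $nsv$. For empty $s$, take $Y=0$. If a site $j$ is put in front of $s$, then $C_j(\zeta)Y=Y$, while $C_j(\zeta)Z=\Perm_{nj}Z\Perm_{nj}+O(\zeta)$ by regularity. As $Z$ acts trivially on $j$, the operator $\Perm_{nj}Z\Perm_{nj}$ acts trivially on $n$, and its contribution can be absorbed into $Y$. The claim follows by induction.

    The map $C_b(\zeta)-C_b(0)$ annihilates $Y$ and is $O(\zeta)$. The series differentiated in \eqref{eq:rangedifference} is therefore $O(\zeta^{|s|+1})$, and its derivative vanishes at $0$ because $|s|\geq k-2$.

    Replacing every $\R_{ij}$ by $\R_{ji}$ and reversing all words preserves \eqref{eq:YBE} and turns $\rQ$ into $-\rtQ$. This gives the second identity.
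\end{proof}

\subsection{Proofs for the twists}\label{app:twists}
\begin{proof}[\textbf{Proof of Lemma~\ref{lem:differences}}]
    (i) Write $w^i=v\,n\,(n+1)\,v'$. The word $v'$ begins with at least $\ell-2$ sites, so regularity, Lemma~\ref{lem:range} and \eqref{eq:densities} give
    \begin{equation*}
        \Q^{(\ell)}_{n,(n+1)v'}-\Q^{(\ell)}_{n+1,v'}=\rQ^{(\ell)}_{n,n+1,v'}=q_n .
    \end{equation*}
    Now apply $[\,\cdot\,]_{w^i}$. The identity for $p_n$ is the mirror image, since at least $k-2$ sites precede the site $n+d-1$.

    (ii) Here $w=vasbv'$. By \eqref{eq:rho}, the three operators in \eqref{eq:X012} are $[X]_{v\,s\,abv'}$, $[X]_{va\,s\,bv'}$ and $[X]_{vab\,s\,v'}$. These words have the same letters on each side of $s$ as $w^0$, $w^1$ and $w^2$ respectively, so the first claim is (R1).

    If $b$ is empty, then $J_n=0$ and $w^1=w^2$. If $|s_>|\geq\ell-2$, then Lemma~\ref{lem:range} allows us to append $v'$ to the last index of $\rQ$ in \eqref{eq:J}. Using (R2) in the last step, we get
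    \begin{align*}
        J_n&=\big[\rQ^{(\ell)}_{n,b,s_>v'}\big]_{vas_<\,n\,bs_>v'}\\
        &=\big[\Q^{(\ell)}_{n,bs_>v'}\big]_{vas_<\,n\,bs_>v'}-\big[\Q^{(\ell)}_{n,s_>v'}\big]_{vas_<b\,n\,s_>v'}=H_n^1-H_n^2 .
    \end{align*}
    Likewise, $\tilde J_n=0$ and $w^0=w^1$ if $a$ is empty, and for $|s_<|\geq k-2$ we have
    \begin{equation*}
        \tilde J_n=\big[\tQ^{(k)}_{vs_<a,n}\big]_{vs_<a\,n\,s_>bv'}-\big[\tQ^{(k)}_{vs_<,n}\big]_{vs_<\,n\,as_>bv'}=\tilde H_n^1-\tilde H_n^0 .\qedhere
    \end{equation*}
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:product}}]
    Moving auxiliary letters past sites within $x$ or within $y$ leaves the words $w^0,w^1,w^2$ unchanged. By \eqref{eq:rho}, it conjugates both sides of each formula by the same $\rho$. We may therefore assume that $x=as'$ and $y=s''b$. Then $N$ is the number of sites to the left of the cut $1$. Put
    \begin{equation*}
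        A_n:=\tilde H^1_{n+d}-\tilde H^0_{n+d},\qquad B_n:=H_n^1-H_n^2,
    \end{equation*}
    so that $p_n^1-p_n^0=A_n-A_{n-1}$ and $q_n^1-q_n^2=B_n-B_{n+1}$ by Lemma~\ref{lem:differences}(i).

    Consider the sums over $n\in x$ in Definition~\ref{def:twists}. If $b$ is not empty, then $y$ has at least $\mu$ sites, so no term is omitted and $J_n=B_n$ by Lemma~\ref{lem:differences}(ii). If $b$ is empty, then $J_n=B_n=0$ and $\mm_n^1=\mm_n^2$, so omissions make no difference. As $\theta_n^1-\theta_n^0$ is the indicator of $n\in x$, this proves the local and boost formulas. The same argument, with $a$ and $x$ in place of $b$ and $y$, applies to the sum over $n+d\in y$. Hence
    \begin{equation}\label{eq:bilocalAB}
        \gam_{k|\ell}(x,y)=U+\sum_{n\in x}p_n^0B_n+\sum_{n+d\in y}A_nq_n^2,
    \end{equation}
    where, here and below, sums are restricted to $1\leq n\leq L-d$.

    On the other hand, expanding the brackets gives
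    \begin{align*}
        \langle\theta_np_n,H_n\rangle&=(\theta_n^1-\theta_n^0)\,p_n^0B_n+\theta_n^1(A_n-A_{n-1})B_n,\\
        -\langle\tilde H_{n+d},\theta_{n+d}\,q_n\rangle&=(\theta_{n+d}^2-\theta_{n+d}^1)A_nq_n^2-\theta_{n+d}^1A_n(B_n-B_{n+1}).
    \end{align*}
    The first terms on the right add up to the two sums in \eqref{eq:bilocalAB}. It remains to show that
    \begin{equation}\label{eq:remaining}
        U=A_0B_1+\sum_{n\leq N}(A_n-A_{n-1})B_n-\sum_{n\leq N-d}A_n(B_n-B_{n+1}).
    \end{equation}
    If $a$ or $b$ is empty, both sides vanish. Otherwise $x$ and $y$ each have at least $d$ sites, and no term of $U$ is omitted. Summing first over $m$, we find
    \begin{align*}
        U&=A_NB_{N-d+1}-\sum_{N-d<n\leq N}(A_n-A_{n-1})(B_{N-d+1}-B_n)\\
        &=A_{N-d}B_{N-d+1}+\sum_{N-d<n\leq N}(A_n-A_{n-1})B_n .
    \end{align*}
    On the right of \eqref{eq:remaining}, the two terms with the same $n\leq N-d$ combine to $A_nB_{n+1}-A_{n-1}B_n$. Together with $A_0B_1$, these telescope to $A_{N-d}B_{N-d+1}$, which proves \eqref{eq:remaining}.
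\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
    By trilinearity, it is enough to evaluate \eqref{eq:associator} on admissible words $x,y,z$. Let $w$ be the word $xyz$ followed by $d$ further sites, so that $L\geq d$. The words $xy$ and $yz$ are admissible too. Proposition~\ref{prop:product} therefore expresses all four terms of \eqref{eq:associator} through the same pairs of functions $(f,g)$. By \eqref{eq:distributive}, each pair contributes zero.
\end{proof}

\subsection{Proofs for the Lax operators}\label{app:Lax}
\begin{proof}[\textbf{Proof of Corollary~\ref{cor:YBE}}]
    This is the usual twisting argument \cite{Drinfeld,Majid}. By Theorem~\ref{thm:main}, we can set $\Gamma(x,y,z):=\gamma(x,y)\gamma(xy,z)=\gamma(y,z)\gamma(x,yz)$. Equation \eqref{eq:rho} gives $\R_{x,y}\gamma(xy,z)=\gamma(yx,z)\R_{x,y}$, and similarly in the second argument of $\gamma$. Hence
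    \begin{equation*}
        \R^\lambda_{x,y}=\Gamma(y,x,z)\R_{x,y}\Gamma(x,y,z)^{-1},\qquad
        \R^\lambda_{y,z}=\Gamma(x,z,y)\R_{y,z}\Gamma(x,y,z)^{-1},
    \end{equation*}
    and the same holds for every order of the three words. Both sides of the Yang-Baxter equation thus equal $\Gamma(z,y,x)\rho_{zyx\leftarrow xyz}\Gamma(x,y,z)^{-1}$. Likewise, $\R^\lambda_{x,z}\R^\lambda_{x,y}=\Gamma(y,z,x)\R_{x,yz}\Gamma(x,y,z)^{-1}$. If $y$ and $z$ consist of sites, then $\gamma(y,z)=1$ and this is $\R^\lambda_{x,yz}$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:monodromy}}]
    Put $c=(1\dots\mu)$, $y'=(1\dots\Lambda)$ and $x'=a(\Lambda+1\dots L)$. The operator $\Pi:=\R_{c,y}$ is a permutation, and $X\mapsto\Pi^{-1}X\Pi$ renames the sites of $yc$, in order, as $1,\dots,L$. Thus $\R_{x,y}=\R_{a,y}\Pi=\Pi\R_{a,y'}$, and \eqref{eq:twisting} becomes
    \begin{equation*}
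        \R^\lambda_{x,y}=\R_{x,y}(1+\lambda\Xi),\qquad \Xi:=[\gam(y',x')]_{y'x'}-\gam(x,y).
    \end{equation*}
    The three cuts of the pair $(y',x')$ give the words $w^+,w^+,w^-$, and those of $(x,y)$ give $w^+,w^-,w^-$. Put $B_n:=H_n^+-H_n^-$ and $A_n:=\tilde H_{n+d}^--\tilde H_{n+d}^+$. By Proposition~\ref{prop:product} and \eqref{eq:bilocalAB}, in which now $U=0$, the operator $\Xi$ is in the three cases
    \begin{equation*}
        \sum_{n=1}^\Lambda(\mm_n^+-\mm_n^-),\qquad \sum_{n=1}^\Lambda B_n,\qquad \sum_{n=1}^\Lambda(p_n^+B_n-A_nq_n^-).
    \end{equation*}
    We compare this with $\mathcal M^{-1}[\mathcal X,\mathcal M]=\mathcal X^+-\mathcal X^-$. The local case is immediate. In the other two cases, Lemma~\ref{lem:differences}(i) gives respectively
    \begin{align*}
        \mathcal X^+-\mathcal X^-&=\sum_{n=1}^{\Lambda-1}n(B_n-B_{n+1})=\Xi-\Lambda B_\Lambda,\\
        \mathcal X^+-\mathcal X^-&=\sum_{1\leq n\leq m\leq\Lambda}\big(p_n^+(q_m^+-q_m^-)+(p_n^+-p_n^-)q_m^-\big)\\
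        &=\sum_{n=1}^\Lambda\big(p_n^+(B_n-B_{\Lambda+1})-(A_n-A_0)q_n^-\big).
    \end{align*}
    Both expressions equal $\Xi-E$.
\end{proof}

\end{document}
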